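\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.75cm,right=2.75cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
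\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D^{1,2}(\R^3)}

\title[Critical Schr\"odinger-Poisson systems for all parameters]{Schr\"odinger-Poisson systems at critical growth:\\ infinitely many solutions for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B33, 35J61, 35B44, 35B53}
\keywords{Schr\"odinger-Poisson systems, critical growth, sign-changing solutions, Lyapunov-Schmidt reduction, Liouville theorem}

\begin{document}

\begin{abstract}
We prove that the Schr\"odinger-Poisson system in $\R^3$ with a general critical nonlinearity has infinitely many solutions for every positive coupling constant, however small the subcritical term is. This covers $\mu|u|^{q-2}u+u^5$ for all $\mu>0$ and all $q\in(2,6)$. We also prove that, for $q\le4$ and small $\mu$, there is no positive solution, radial or not.
\end{abstract}
\maketitle

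\section{Introduction and main results}

\noindent
The subject of this paper is the system
\begin{equation}\label{sp}
\begin{cases}
-\Delta u+u+\la\phi u=f(u)&\text{in }\R^3,\\
-\Delta\phi=\la u^2&\text{in }\R^3,
\end{cases}
\end{equation}
where $\la>0$ and $f(s)$ behaves at infinity like the critical power $s^5$. By a solution we always mean a real-valued weak solution $(u,\phi)\in H^1(\R^3)\times\cD$. Solutions represent standing waves of a charged matter field in its own electrostatic potential, see \cite{BF}.

The existence theory is well developed when $f$ is subcritical. For $f(s)=|s|^{q-2}s$, Ruiz \cite{Ruiz} found a positive solution for every $\la$ if $q\in(3,6)$, and showed that for $q\in(2,3]$ nontrivial solutions exist when $\la$ is small and do not exist when $\la$ is large. Azzollini, d'Avenia and Pomponio \cite{ADP} obtained a positive solution for small $\la$ under the conditions of Berestycki and Lions \cite{BL}.

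At critical growth the model nonlinearity is
\begin{equation}\label{model}
f(s)=\mu|s|^{q-2}s+s^5,\qquad q\in(2,6).
\end{equation}
For $\mu=0$ there is no nontrivial solution, by a result of D'Aprile and Mugnai \cite{DM}. For $\mu>0$, positive solutions and ground states were studied by Zhao and Zhao \cite{ZZ}, Zhang \cite{Zh}, and Liu and Guo \cite{LG}. We refer to \cite{HL} for semiclassical states and to \cite{CM} for the purely critical problem with potentials. For general nonlinearities, Zhang, do \'O and Squassina dispensed with the Ambrosetti-Rabinowitz condition and proved the following result.

\begin{theoremletter}[see \cite{ZOS}]\label{ThA}
Let $f$ be continuous, $f=0$ on $\R^-$, $f(s)=o(s)$ as $s\to0$, and $\limsup_{s\to+\infty}f(s)/s^5\le1$. Suppose that $f(s)\ge\mu s^{q-1}$ for $s\ge0$, where $q\in(2,6)$ and $\mu$ exceeds an explicit positive constant depending on $q$. Then \eqref{sp} has a positive solution for all sufficiently small $\la>0$.
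\end{theoremletter}

\noindent
The existence results for \eqref{sp} at critical growth follow the strategy of Brezis and Nirenberg \cite{BN}: a minimax level has to be pushed below the energy of one Aubin-Talenti bubble. In dimension three this is possible for every $\mu>0$ only when $q>4$. For $q\le4$, all the existence theorems we know for \eqref{sp}--\eqref{model} require $\mu$ to be large, and either $\la$ to be small or the lower bound on $\mu$ to depend on $\la$. This leaves open the basic question: {\em is the critical system solvable without these restrictions?}

We show that it is, and that the restrictions are nevertheless necessary for {\em positive} solutions. Write
$$
g(s)=f(s)-s-s^5,\qquad G(s)=\int_0^sg(t)\ud t,
$$
and consider the following hypotheses:
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R)$ is odd and $f'(0)=0$.
\item[$(f_2)$] There are $q\in(2,6)$ and $C>0$ such that $G(s)\le Cs^q$ and $s^2|g'(s)|\le CG(s)$ for all large $s$.
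\item[$(f_3)$] $\displaystyle\liminf_{s\to+\infty}G(s)/s^2>0$.
\end{itemize}
No sign, size, monotonicity or Ambrosetti-Rabinowitz condition is imposed on bounded intervals. The hypotheses hold for \eqref{model} with any $\mu>0$. More generally, they hold when $f(s)-s^5$ is a finite sum of odd superlinear subcritical powers with positive leading coefficient. We denote by $\Gamma_\la$ the energy functional, see \eqref{energy}. Our main theorem reads as follows.

\begin{theorem}\label{Th1}
Assume $(f_1)$-$(f_3)$ and let $\la>0$ be arbitrary.
\begin{itemize}
\item[(i)] System \eqref{sp} has a sequence of solutions $(u_n,\phi_n)$ such that $u_n$ is nonradial and sign-changing, and $\Gamma_\la(u_n)\to+\infty$.
\item[(ii)] These solutions can be chosen as follows. There are integers $k_n\to\infty$, numbers $\e_n\to0^+$, points $x_n\in\R^3$ and a sign-changing solution $P\in H^1(\R^3)$ of $-\Delta P=P^5$ such that the rotation by $\pi/k_n$ about the $x_3$-axis maps $u_n$ to $-u_n$, and
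$$
\e_n^{1/2}u_n(x_n+\e_n\,\cdot)\to P\ \text{ in }H^1_{\rm loc}(\R^3),\qquad
\frac{\Gamma_\la(u_n)}{2k_n}\to\frac13\int_{\R^3}P^6\ud x.
$$
\end{itemize}
\end{theorem}

\noindent
The second theorem assumes neither symmetry nor a bound on the energy.

\begin{theorem}\label{Th2}
For every $a\in[0,1)$ there is $c_a>0$ with the following property. Let $\la\ge0$ and let $f$ be continuous, with
$$
s^5\le f(s)\le s^5+\mu\,(s^{1+a}+s^{3-a})\quad\text{for all }s\ge0,\qquad\text{where }0\le\mu<c_a(1+\la)^a.
$$
Then \eqref{sp} has no solution with $u\ge0$, $u\not\equiv0$.
\end{theorem}

\noindent
Together with the Poho\v zaev identity \eqref{poh}, these theorems settle the solvability of the model problem.

\begin{corollary}\label{cor}
Let $f$ be given by \eqref{model} with $q\in(2,6)$ and $\mu\in\R$, and let $\la>0$. Then \eqref{sp} has a nontrivial solution if and only if $\mu>0$, and in that case it has solutions of arbitrarily large energy. All nontrivial solutions change sign if $q\le4$ and $\mu<c_0$. The same is true for any given $\mu>0$ if $q<4$ and $\la$ is large.
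\end{corollary}

\begin{remark}\rm
By Corollary \ref{cor}, neither the lower bound on $\mu$ nor the smallness of $\la$ can be dropped from Theorem \ref{ThA}. For $\la=0$, where positive solutions are radial, the nonexistence of ground states for small $\mu$ is known, see \cite{AIKN,WW}.

Condition $(f_3)$ cannot be weakened to $\liminf G(s)/s^2\ge0$. Indeed, let $f(s)=s^5+\nu s^3/(1+s^2)$, so that $G(s)/s^2\to(\nu-1)/2$. Theorem \ref{Th1} applies if $\nu>1$, while \eqref{poh} excludes nontrivial solutions if $0\le\nu\le1$. Here $g'$ is bounded, and the second bound in $(f_2)$ is understood in the form $s^2|g'(s)|\le C(s^2+|G(s)|)$, which is equivalent to it under $(f_3)$.

Our proof of Theorem \ref{Th1} uses the oddness of $f$ and the condition $\la>0$ in an essential way. It gives no information on the scalar field equation obtained for $\la=0$.
\end{remark}

\noindent
Let us describe the construction. We place $2k$ concentrated solutions of $-\Delta P=P^5$ along a circle, with alternating signs, and use $k$ as the large parameter, following Wei and Yan \cite{WY}. The building block is the sign-changing solution of del Pino, Musso, Pacard and Pistoia \cite{DMPP}, whose nondegeneracy was proved by Musso and Wei \cite{MW}. After a conformal map sends one of its zeros to infinity, it decays like a dipole and belongs to $L^2$. We take this device, and the alternating necklace, from the work of Sun, Wei and Yang \cite{SWY} on the Brezis-Nirenberg problem in the three-dimensional ball; see also \cite{Wu}.

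In \cite{SWY} the necklace is held in place by the boundary. System \eqref{sp} has no boundary and no potential, so the balance must come from elsewhere. We align the dipoles with the circle, and then neighbors attract each other in spite of their opposite signs. This attraction is opposed by the electrostatic repulsion of the whole ring. For \eqref{model}, if the bubbles have size $\e$ and spacing $\e/\tau$, the energy per bubble is, up to a constant and to leading order,
$$
-c_1\tau^3+c_2\,\la^2\tau\e^3\log k-c_3\,\mu\,\e^{3-q/2}.
$$
Thanks to the factor $\log k$, this function has a saddle point at which $\tau$ and $\e$ tend to zero as $k\to\infty$, {\em whatever the values of $\la$ and $\mu$}. Rings of positive bumps for nonautonomous subcritical systems were built in \cite{DPV,HJX,LPY}, and a logarithm of the same origin appears in \cite{HJX}.

\vskip0.1in
The plan of the paper is the following. \newline
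Section 2 introduces the building blocks, the scales and the function spaces. \newline
Section 3 defines the approximate solution and computes its energy. \newline
Sections 4 and 5 contain the proofs of Theorems \ref{Th1} and \ref{Th2}.

\vskip0.1in
\noindent{\bf Notations.}
\begin{itemize}
\item $\cN[h]=(4\pi|x|)^{-1}*h$ is the Newtonian potential of $h$, and $F(s)=\int_0^sf(t)\ud t$.
\item $\cD=\{u\in L^6(\R^3):\na u\in L^2(\R^3)\}$.
\item $B_r(x)$ is the open ball of center $x$ and radius $r$, $B_r=B_r(0)$, and $\langle z\rangle=1+|z|$.
\item $C$ and $c$ are positive constants that may change from line to line. They never depend on $n$.
\end{itemize}

\section{Preliminaries and functional setting}

\noindent
The second equation in \eqref{sp} means that $\phi=\la\cN[u^2]$. Hence solutions correspond to critical points on $H^1(\R^3)$ of
\begin{equation}\label{energy}
\Gamma_\la(u)=\int_{\R^3}\Big(\frac12|\na u|^2+\frac12u^2+\frac{\la^2}4\cN[u^2]u^2-F(u)\Big)\ud x,
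\end{equation}
which is of class $C^2$ under $(f_1)$-$(f_2)$. If $f$ is continuous and $|f(s)|\le C(|s|+|s|^5)$, every solution satisfies the Poho\v zaev identity (see \cite{DM}). Combined with $\Gamma_\la'(u)u=0$, it gives
\begin{equation}\label{poh}
\frac34\la\int_{\R^3}\phi u^2\ud x=\int_{\R^3}\Big(3G(u)-\frac12ug(u)\Big)\ud x.
\end{equation}
From now until the end of Section 4 we assume $(f_1)$-$(f_3)$ and fix $\la>0$.

Our limit problem is
\begin{equation}\label{yam}
-\Delta P=P^5,\qquad P\in\cD.
\end{equation}
For a solution $P$, let $\cK_P=\{Z\in\cD:-\Delta Z=5P^4Z\}$. The next theorem is the only information we need on the solutions of \cite{DMPP}.

\begin{theoremletter}[see \cite{DMPP,MW}]\label{ThB}
Problem \eqref{yam} has a sign-changing solution $Q$ such that $\cK_Q$ is spanned by the functions
$$
\partial_iQ,\quad z\cdot\na Q+\tfrac12Q,\quad z_i\partial_jQ-z_j\partial_iQ,\quad |z|^2\partial_iQ-2z_i\,z\cdot\na Q-z_iQ\qquad(1\le i,j\le3).
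$$
\end{theoremletter}

\noindent
Stereographic projection from the north pole identifies the solutions $P$ of \eqref{yam} with the smooth solutions $\tilde P$ of $-\Delta_{S^3}\tilde P+\frac34\tilde P=\tilde P^5$. In particular, the Kelvin transform $P^*(z)=|z|^{-1}P(z/|z|^2)$ is smooth at the origin. We set
$$
m(P)=P^*(0),\qquad b(P)=\na P^*(0),\qquad \alpha(P)=3\pi\zeta(3)\big(3b_2(P)^2-|b(P)|^2\big),
$$
where $\zeta(3)=\sum_{j\ge1}j^{-3}$. Then
\begin{equation}\label{multipole}
P(z)=\frac{m(P)}{|z|}+\frac{b(P)\cdot z}{|z|^3}+O(|z|^{-3})\qquad\text{as }|z|\to\infty.
\end{equation}

\begin{lemma}\label{lZ}
There is a compact smooth manifold $\cZ$ of sign-changing solutions of \eqref{yam} with the following properties.
\begin{itemize}
\item[(1)] $P(z)$ and $P^*(z)$ are smooth in $(P,z)\in\cZ\times\R^3$, and $c_Q:=\frac13\int_{\R^3}P^6\ud z$ does not depend on $P\in\cZ$.
\item[(2)] A basis of $T_P\cZ$, together with $\partial_1P,\partial_2P,\partial_3P$ and $z\cdot\na P+\frac12P$, is a basis of $\cK_P$.
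\item[(3)] $\int_{\R^3}P^5\ud z=4\pi m(P)$ and $\int_{\R^3}zP^5\ud z=4\pi b(P)$.
\item[(4)] The set $\cZ_+=\{P\in\cZ:m(P)=0,\ \alpha(P)>0\}$ is not empty, and the differential of $m$ does not vanish at its points.
\end{itemize}
\end{lemma}

\begin{proof}
The group of orientation preserving M\"obius maps acts on the solutions of \eqref{yam} by $P\mapsto|\det D\gamma|^{1/6}P\circ\gamma$. Theorem \ref{ThB} says that $\cK_Q$ is the tangent space to the orbit of $Q$, and this property is shared by all points of the orbit. The transforms of $Q$ tend weakly to zero when $\gamma$ leaves every compact set, so the stabilizer of $Q$ is compact. It is therefore conjugate to a subgroup of the rotation group $SO(4)$ of $S^3$. Replacing $Q$ by another point of its orbit, we may assume that the stabilizer is contained in $SO(4)$.

Let $\cZ$ be the $SO(4)$-orbit of $Q$. Then (1) is clear. The Lie algebra of the M\"obius group is the direct sum of $\mathfrak{so}(4)$, the dilations and the translations, and the stabilizer of each $P\in\cZ$ lies in $SO(4)$. This gives (2). Green's formula and \eqref{multipole} give (3).

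Up to positive factors, $m(P)$ and $b(P)$ are the value and the gradient of $\tilde P$ at the north pole. Hence the differential of $m$ on $\cZ$ is nonzero wherever $b\ne0$. Take a ball contained in $\{\tilde Q>0\}$ whose boundary contains a zero of $\tilde Q$. By Hopf's lemma, $\na\tilde Q\ne0$ at this zero. Rotating the zero to the north pole, with the gradient parallel to $e_2$, we obtain a point of $\cZ_+$.
\end{proof}

\noindent
Thus $\cZ_+$ is a hypersurface of $\cZ$. Near any compact part of it we may use coordinates $P=P(P_0,m)$ on $\cZ$, with $P_0\in\cZ_+$, $m=m(P)$ and $P(P_0,0)=P_0$. On the compact set $\{m=0\}$ we have $|P(z)|\le C\langle z\rangle^{-2}$, and vectors tangent to $\cZ_+$ have the same decay.

Since $G$ need not be asymptotic to a power, we select amplitudes at which it has a scaling limit. The selection is a variant of the classical one of P\'olya peaks. Fix $p\in(q,6)$.

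\begin{lemma}\label{lpeak}
There is a sequence $s_n\to+\infty$ such that the functions $\Phi_n(s)=G(s_ns)/G(s_n)$ satisfy
\begin{equation}\label{Phi}
|\Phi_n''(s)|\le C(1+|s|^{p-2})\qquad\text{for all }s\in\R,
\end{equation}
and converge in $C^1_{\rm loc}(\R)$ to an even function $\Phi$ with $\Phi(1)=1$ and $0\le\Phi(s)\le C(s^2+|s|^p)$.
\end{lemma}

\begin{proof}
Let $\gamma(s)=G(s)/s^2$. Choose $s_0>0$ such that $c\le\gamma(s)\le Cs^{q-2}$ and $|g'(s)|\le C\gamma(s)$ for $s\ge s_0$. If $\gamma$ is bounded on $[s_0,\infty)$, take $s_n=s_0+n$. Otherwise, let $s_n$ maximize $\gamma(s)/(1+(s/n)^{p-2})$ on $[s_0,\infty)$. The maximum tends to infinity with $n$, and so does $s_n$. In both cases
$$
\gamma(s)\le C\gamma(s_n)\big(1+(s/s_n)^{p-2}\big)\qquad\text{for }s\ge s_0.
$$
Since $\Phi_n''(s)=g'(s_ns)/\gamma(s_n)$ and $g'$ is bounded on $[-s_0,s_0]$, we get \eqref{Phi}. Moreover $\Phi_n(0)=\Phi_n'(0)=0$, $\Phi_n(1)=1$, and for each $s\neq0$ we have $\Phi_n(s)>0$ when $n$ is large. The Arzel\`a-Ascoli theorem now gives the required subsequence.
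\end{proof}

\noindent
Let $\kappa>0$ be a constant, to be chosen at the end of Section 4. Define
\begin{equation}\label{scales}
\tau_n=\frac{G(s_n)^{1/3}}{s_n^2},\qquad d_n=\frac1{G(s_n)^{1/3}},\qquad
k=k_n=\Big\lceil\exp\Big(\frac{8\pi\kappa}{\la^2d_n^3\tau_n}\Big)\Big\rceil.
\end{equation}
By $(f_2)$ and $(f_3)$,
\begin{equation}\label{rel}
\tau_n\to0,\qquad d_n^2\le C\tau_n,\qquad \la^2d_n^3\tau_n\log k\to8\pi\kappa.
\end{equation}
In particular, every negative power of $k$ tends to zero faster than any power of $\tau_n$ or $d_n$.

Let $\cO$ be any relatively compact open subset of $\cZ_+\times\R\times(0,\infty)^2$. To $(P_0,\xi,t,\sigma)\in\cO$ we associate
\begin{equation}\label{param}
P=P(P_0,\tau_n\xi),\qquad \tau=t\tau_n,\qquad d=\sigma d_n.
\end{equation}
All statements below hold for $n$ large, uniformly on $\cO$. Constants may depend on $f$, $\la$, $\kappa$ and $\cO$.

Let $(r,\theta,x_3)$ be cylindrical coordinates and let $R$ be the rotation by $\pi/k$ about the $x_3$-axis. Set
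$$
\cH_k=\{v\in H^1(\R^3):v\circ R=-v\},\qquad\Sigma=\{|\theta|<\pi/(2k)\}.
$$
We write $\|\cdot\|_s$ for the norm of $L^s(\Sigma)$. We look for solutions of the form $u=d^{-1/2}v(\cdot/d)$ with $v\in\cH_k$. Then $\Gamma_\la(u)=2kJ_d(v)$, where
$$
J_d(v)=\int_\Sigma\Big(\frac12|\na v|^2-\frac16v^6-G_d(v)+\frac{\la^2d^3}4\cN[v^2]v^2\Big)\ud x
$$
and
\begin{equation}\label{Gd}
G_d(s)=d^3G(d^{-1/2}s)=\sigma^3\Phi_n(\sigma^{-1/2}\tau_n^{1/2}s).
\end{equation}
As $f$ is odd, critical points of $J_d$ on $\cH_k$ give solutions of \eqref{sp}. Put $g_d=G_d'$. By \eqref{Phi} and $g'(0)=-1$, for every $\eta>0$ we have
\begin{equation}\label{gd}
|g_d'(s)|\le C(\tau+\tau^3s^4),\qquad |g_d'(s)+d^2|\le\eta d_n^2+C_\eta s^4.
\end{equation}

We equip $\cH_k$ with the norm $\|v\|^2=\int_\Sigma(|\na v|^2+d_n^2v^2)\ud x$. The dual norm is $\|\cdot\|_*$, and the duality $\langle h,v\rangle$ extends $\int_\Sigma hv\ud x$. The norm $\|\cdot\|$ gives poor control of the mass far from the axis, so we reinforce it there. Let $\chi=\chi(r)$ be a smooth function with $0\le\chi\le1$, $\chi=0$ for $r\le k$, $\chi=1$ for $r\ge2k$, and $|\na^i\chi|\le Ck^{-i}$ for $i=1,2$. Set
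$$
\|v\|_X=\|v\|+\sqrt k\,\|\chi v\|,\qquad\|h\|_Y=\|h\|_*+\sqrt k\,\|\chi h\|_*,\qquad\omega=d_n^2+k^2/r^2.
$$

\begin{lemma}\label{lnorm}
For $v\in\cH_k$ the following hold.
\begin{itemize}
\item[(1)] $\|v\|_6^2+\int_\Sigma\omega v^2\ud x\le C\|v\|^2$.
\item[(2)] $\|\chi v\|_2\le k^{-1/3}\|v\|_X$ and $\|v\|_2\le C\|v\|_X$.
\item[(3)] If $h\circ R=-h$ and $h$ vanishes for $r\ge k$, then $\|h\|_Y=\|h\|_*\le C\min\{\|h\|_2,\|h\|_{6/5}\}$.
\item[(4)] If $W\circ R=W$ and $|W|\le\eta\omega+W_1$ with $\|W_1\|_{3/2}\le\eta$, then $\|Wv\|_Y\le C\eta\|v\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
The angular frequencies of $v$ are odd multiples of $k$, so $\|kv/r\|_2\le\|\na v\|_2$. Multiply $v$ by a function of $\theta$ that equals $1$ on $\Sigma$, is supported in three adjacent sectors, and has gradient at most $Ck/r$. The Sobolev inequality in $\R^3$ then gives $\|v\|_6\le C\|\na v\|_2$, and (1) is proved. Next, $\|\chi v\|_2\le(\sqrt k\,d_n)^{-1}\|v\|_X$, and $\omega\ge1/4$ for $r\le2k$. This gives (2) and (3). Finally, (1) and H\"older's inequality yield $\|Wv\|_*\le C\eta\|v\|$. Applying this to $v$ and to $\chi v$, we obtain (4).
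\end{proof}

\begin{lemma}\label{lcoul}
For $v,\psi\in\cH_k$ we have
$$
|\cN[v\psi](x)|\le C\|v\|_X\|\psi\|_X+C\log k\,\|kv/r\|_2\|\psi\|_2\qquad\text{for all }x\in\R^3.
$$
The last term can be omitted at points $x$ with $r\ge4k$.
\end{lemma}

\begin{proof}
Let $h=v\psi$. By symmetry we may take $x\in\overline\Sigma$, and then
\begin{equation}\label{sum}
4\pi\cN[h](x)=\sum_{-k<j\le k}\int_\Sigma\frac{h(x')}{|x-R^jx'|}\ud x'.
\end{equation}
The terms with $|j|\le1$ are bounded by $C(\|h\|_1+\|h\|_3)\le C\|v\|_X\|\psi\|_X$. For $|j|\ge2$ we have
\begin{equation}\label{dist}
|x-R^jx'|\ge c\,|j|\,r'/k,
\end{equation}
where $r'$ is the distance of $x'$ from the axis. Summing over $j$ gives the first assertion.

Now let $r\ge4k$. If $r'\le2k$, then $|x-R^jx'|\ge2k$ for every $j$, so this region contributes at most $\|h\|_1$. By \eqref{dist} and Lemma \ref{lnorm}(2), the terms with $|j|\ge2$ and $r'\ge2k$ contribute at most $Ck^{-2/3}\log k\,\|v\|_X\|\psi\|_X$.
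\end{proof}

\section{The approximate solution and its energy}

\noindent
Let $\ell=k/\pi$. Near the circle $\{r=\ell,\ x_3=0\}$ we use the coordinates
$$
y=(r-\ell,\ \ell\theta,\ x_3).
$$
Then $R$ becomes the translation by $e_2$, and $\Sigma$ becomes a part of the slab $\Omega=\{|y_2|<1/2\}$. Where $|y_1|\le2\sqrt k$, the Euclidean metric is $(1+O(k^{-1/2}))|\mathrm dy|^2$. With $P$ and $\tau$ as in \eqref{param}, set
$$
U(y)=\tau^{-1/2}P(y/\tau),\qquad U_j=U(\cdot-je_2),\qquad\cV=\sum_{j\in\mathbb Z}(-1)^jU_j=U+H.
$$
We will see that the series converges, so that $\cV(y+e_2)=-\cV(y)$. Let $\chi_0$ be a smooth cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Our approximate solution is
$$
V=\chi_0\big(|(y_1,y_3)|/\sqrt k\big)\,\cV\in\cH_k.
$$
It does not depend on $\sigma$, and it is supported in $\{k/4\le r\le k/2\}$.

A dot will denote a derivative with respect to one of the variables $P_0,\xi,t$ (along a unit tangent vector in the case of $P_0$). We write $A=O_1(B)$ if $|A|+|\dot A|\le CB$. We also set
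$$
S(y)=\sum_{j\ne0}\frac{(-1)^j}{|y-je_2|}.
$$
This function is even, and
\begin{equation}\label{S}
S(0)=-2\log2,\qquad\na S(0)=0,\qquad\na^2S(0)=-\tfrac32\zeta(3)\,(3e_2\otimes e_2-I).
\end{equation}

\begin{lemma}\label{lV}
For $i=0,1$ we have
\begin{equation}\label{Vpt}
\na^i\cV=O_1\big(\tau^{3/2}(\tau+|y|)^{-2-i}\big)\quad\text{in }\Omega,
\end{equation}
and the same bounds hold for $U$ in $B_2$. With $b=b(P)$,
\begin{equation}\label{H}
H=\tau^{3/2}\Big(\frac\xi tS-b\cdot\na S\Big)+O_1(\tau^{5/2})\quad\text{in }C^2(\overline{B_{1/2}}).
\end{equation}
Moreover, the following bounds hold for $V$, and also with $\dot V$ in place of $V$:
\begin{equation}\label{Vint}
\|V\|_X\le C,\qquad\|V\|_\infty\le C\tau^{-1/2},\qquad\|V\|_{12/5}\le C\tau^{3/4},\qquad\int_\Sigma\langle y\rangle V^2\ud x\le C\tau^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $U(y)=\tau^{1/2}|y|^{-1}P^*(\tau y/|y|^2)$ and $P^*(0)=\tau\xi/t$. Together with Lemma \ref{lZ}(1), this gives the bounds on $U$ in $B_2$. Taylor's formula for $P^*$ gives, for $|y|\ge1/2$ and every $i\ge0$,
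\begin{equation}\label{Ufar}
\na^i\Big[U-\tau^{3/2}\Big(\frac\xi t\,\frac1{|y|}-b\cdot\na\frac1{|y|}\Big)\Big]=O_1(\tau^{5/2}|y|^{-3-i}).
\end{equation}
In particular $\na^iU=O_1(\tau^{3/2}|y|^{-1-i})$ there. Pairing consecutive terms, we see that the series for $H$ converges locally uniformly with its derivatives, that $\na^iH=O_1(\tau^{3/2})$ in $\Omega\cap B_2$, and that \eqref{H} holds. In $\Omega\setminus B_2$ we use the identity
$$
\cV=-\frac14\sum_j(-1)^j(U_{j+1}-2U_j+U_{j-1}).
$$
The derivatives of order $i$ of the $j$-th term are $O_1(\tau^{3/2}(|y|+|j|)^{-3-i})$, and \eqref{Vpt} follows. Integrating \eqref{Vpt} over the slab, we obtain \eqref{Vint}.
\end{proof}

\noindent
Suppose that $v=V+w$ with $\|w\|_X\le\tau$. Then $\|v\|_X\le C$ and $\|v\|_2+\|kv/r\|_2\le C\tau$. By \eqref{rel} we have $d\le C\tau^{1/2}$ and $d^3\log k\le C/\tau$. Hence Lemma \ref{lcoul} gives, for all $\psi\in\cH_k$,
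\begin{equation}\label{N1}
d^3\cN[v^2]+d^3|\cN[V\dot V]|\le C\tau,\qquad d^3|\cN[v\psi]|\le C\|\psi\|_X.
\end{equation}
We have $\omega\ge1/16$ for $r\le4k$, and $d^3\le C\tau^{1/2}\omega$ everywhere. The last assertion of Lemma \ref{lcoul} therefore also gives
\begin{equation}\label{N2}
d^3\cN[v^2]\le C\tau^{1/2}\omega,\qquad d^3|\cN[v\psi]|\le C\|\psi\|_X\,\omega.
\end{equation}

\begin{lemma}\label{lerr}
Let $E=-\Delta V-V^5$. Then $\|E\|_*+\|\dot E\|_*\le C\tau^2$ and $\|J_d'(V)\|_Y\le C\tau^2$.
\end{lemma}

\begin{proof}
For a fixed $\psi\in\cH_k$, the change of coordinates gives
$$
\langle E,\psi\rangle=\int_\Omega(-\Delta_yV-V^5)\psi\ud y+O_1(k^{-1/2}\|\psi\|).
$$
By \eqref{Vpt}, $-\Delta_yV-V^5$ is the product of the cutoff function and of
$$
E_0=\sum_j(-1)^jU_j^5-\cV^5,
$$
up to a term $O_1(k^{-2})$ supported in a subset of $\Omega$ of measure $O(k)$. By Lemma \ref{lV} and \eqref{Ufar},
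$$
E_0=O_1\big(\tau^{15/2}(\tau+|y|)^{-8}\big)\ \text{ in }B_{1/2},\qquad E_0=O_1\big(\tau^{15/2}|y|^{-4}\big)\ \text{ in }\Omega\setminus B_{1/2}.
$$
So $E_0$ and $\dot E_0$ are $O(\tau^2)$ in $L^{6/5}(\Omega)$, and the first claim follows from Lemma \ref{lnorm}(3). For the second, note that
$$
J_d'(V)=E-g_d(V)+\la^2d^3\cN[V^2]V.
$$
By \eqref{gd}, \eqref{Vint} and \eqref{N1}, the last two terms are pointwise bounded by $C\tau|V|$, and $\|V\|_2\le C\tau$.
\end{proof}

\noindent
For $P_0\in\cZ_+$ and $\e>0$, define
$$
M(P_0)=\int_{\R^3}P_0^2\ud z,\qquad\cG(P_0,\e)=\e^3\int_{\R^3}\Phi(\e^{-1/2}P_0)\ud z.
$$
These functions are of class $C^1$, since $P_0$ and the vectors tangent to $\cZ_+$ are $O(\langle z\rangle^{-2})$.

\begin{proposition}\label{pen}
As $n\to\infty$, the functions $\tau_n^{-3}(J_d(V)-c_Q)$ converge in $C^1(\cO)$ to
$$
\Psi(P_0,\xi,t,\sigma)=(4\pi\log2)\,t\xi^2-\alpha(P_0)t^3+\kappa M(P_0)^2\sigma^3t^4-\cG(P_0,\sigma t).
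$$
\end{proposition}

\begin{proof}
{\em Step 1: the critical part.} By \eqref{Vpt}, removing the cutoff and passing to the flat metric changes $\int_\Sigma(\frac12|\na V|^2-\frac16V^6)\ud x$ by $O_1(k^{-1/2})$. When we integrate by parts in $\Omega$, the boundary terms cancel because $\cV$ is antiperiodic. Therefore, with $B=B_{1/2}$,
\begin{align*}
\int_\Omega\Big(\frac12|\na\cV|^2-\frac16\cV^6\Big)\ud y
&=\int_B\Big(\frac12U^5(U+H)-\frac16(U+H)^6\Big)\ud y+O_1(\tau^9)\\
&=c_Q-\frac12\int_BU^5H\ud y+O_1(\tau^4).
\end{align*}
In the last line we used that the terms of degree at least two in $H$ are $O_1(\tau^9(\tau+|y|)^{-8})$. By Lemma \ref{lZ}(3) and \eqref{Ufar},
$$
\int_BU^5\ud y=4\pi\tau^{3/2}\frac\xi t+O_1(\tau^{15/2}),\qquad\int_ByU^5\ud y=4\pi\tau^{3/2}b+O_1(\tau^{15/2}).
$$
Also $\int_B|y|^2U^4(|U|+|\dot U|)\ud y\le C\tau^{5/2}$. We expand $H$ to first order at the origin and use \eqref{H} and $\na S(0)=0$. This gives
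$$
\int_BU^5H\ud y=4\pi\tau^3\Big(\frac{\xi^2}{t^2}S(0)-b\cdot\na^2S(0)b\Big)+O_1(\tau^4).
$$
By \eqref{S} and the definition of $\alpha$, we conclude that
$$
\int_\Sigma\Big(\frac12|\na V|^2-\frac16V^6\Big)\ud x=c_Q+\tau_n^3\big((4\pi\log2)\,t\xi^2-\alpha(P_0)t^3\big)+O_1(\tau^4).
$$

{\em Step 2: the subcritical part.} Let $\check V(z)=\tau_n^{1/2}V(\tau_nz)$ for $\tau_nz\in\Omega$, and $\check V=0$ elsewhere. By Lemma \ref{lV}, $\check V=O_1(\langle z\rangle^{-2})$. Moreover $\check V\to t^{-1/2}P_0(\cdot/t)$ locally uniformly, together with the derivatives in $P_0,\xi,t$. By \eqref{Gd}, Lemma \ref{lpeak} and dominated convergence,
\begin{equation}\label{mass}
\tau_n^{-3}\int_\Sigma G_d(V)\ud x\to\cG(P_0,\sigma t),\qquad\tau_n^{-2}\|V\|_2^2\to t^2M(P_0)\qquad\text{in }C^1(\cO).
\end{equation}

{\em Step 3: the nonlocal part.} Let $x,x'\in\Sigma$ lie in the support of the cutoff function. Put
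$$
D=1+|x-\ell e_1|+|x'-\ell e_1|\le C(\langle y\rangle+\langle y'\rangle),\qquad
\delta_j=|\ell e_1-R^j\ell e_1|=2\ell\sin\frac{\pi|j|}{2k}.
$$
Then $\delta_j\ge2|j|/\pi$ for $|j|\le k$, and $|x-R^jx'|$ differs from $\delta_j$ by at most $D$. For $|j|\ge4D$, the reciprocals of these two distances differ by at most $CD/j^2$. For $2\le|j|<4D$, both reciprocals are bounded, by \eqref{dist}. Hence
$$
\sum_{\substack{-k<j\le k\\|j|\ge2}}\frac1{|x-R^jx'|}=\sum_{\substack{-k<j\le k\\|j|\ge2}}\frac1{\delta_j}+O(D)=2\log k+O(D).
$$
We insert this in \eqref{sum}, and bound the terms with $|j|\le1$ by the Hardy-Littlewood-Sobolev inequality. The kernel does not depend on the parameters, so \eqref{Vint} yields
$$
\int_\Sigma\cN[V^2]V^2\ud x=\frac{\log k}{2\pi}\|V\|_2^4+O_1(\tau^3).
$$
After multiplication by $\la^2d^3/(4\tau_n^3)$, this converges in $C^1(\cO)$ to $\kappa M(P_0)^2\sigma^3t^4$, by \eqref{rel} and \eqref{mass}.
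\end{proof}

\section{Proof of Theorem \ref{Th1}}

\noindent
For $\psi\in\cH_k$, written in the coordinates $y$, let $\hat\psi(z)=\tau^{1/2}\psi(\tau z)$. Fix $\beta\in C_c^\infty(B_1)$ with $\beta\ge0$ and $\beta\not\equiv0$. By unique continuation, $|Z|_\beta=(\int\beta Z^2\ud z)^{1/2}$ is a norm on $\cK_P$. For $Z\in\cK_P$ define
$$
\langle T_Z,\psi\rangle=\int_{B_1}\beta Z\hat\psi\ud z,\qquad
\cH_k^\perp=\{w\in\cH_k:\langle T_Z,w\rangle=0\text{ for all }Z\in\cK_P\}.
$$
Then $c|Z|_\beta\le\|T_Z\|_*\le C|Z|_\beta$. The upper bound follows from Lemma \ref{lnorm}(1), and the lower bound from the choice $\hat\psi=\beta Z$. Let $L=-\Delta+d^2-5V^4$.

\begin{proposition}\label{plin}
For every $h$ in the dual of $\cH_k$ there is a unique pair $(w,Z)\in\cH_k^\perp\times\cK_P$ such that $Lw=h+T_Z$. Moreover $\|w\|_X+|Z|_\beta\le C\|h\|_Y$.
\end{proposition}

\begin{proof}
Any solution satisfies $|Z|_\beta\le C(\|w\|+\|h\|_*)$. We claim that $\|w\|\le C\|h\|_*$. If not, along a subsequence there are parameters in $\cO$ and solutions $(w_n,Z_n)$ with $\|w_n\|=1$ and $\|h_n\|_*\to0$. We may assume that the profiles $P$ converge to some $P_\infty\in\cZ$, that $Z_n\to Z_\infty\in\cK_{P_\infty}$, and that $\hat w_n\rightharpoonup w_\infty$ in $H^1_{\rm loc}(\R^3)$. By Lemma \ref{lnorm}(1), $w_\infty\in\cD$. In the limit,
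$$
-\Delta w_\infty-5P_\infty^4w_\infty=\beta Z_\infty,\qquad\int\beta Zw_\infty\ud z=0\quad\text{for all }Z\in\cK_{P_\infty}.
$$
Testing with $Z_\infty$ shows that $Z_\infty=0$. Thus $w_\infty\in\cK_{P_\infty}$, and the orthogonality conditions force $w_\infty=0$. Since $|\hat V|\le C\langle z\rangle^{-2}$ and $\|w_n\|_6\le C$, it follows that $\int_\Sigma V^4w_n^2\ud x\to0$. Hence
$$
c\le\int_\Sigma(|\na w_n|^2+d^2w_n^2)\ud x=5\int_\Sigma V^4w_n^2\ud x+\langle h_n,w_n\rangle\to0,
$$
which is absurd. This proves the claim.

As a map from $\cH_k^\perp$ to its dual, $L$ is a compact perturbation of an isomorphism. Existence and uniqueness therefore follow from the Fredholm alternative. Finally, $\chi$ vanishes on the supports of $V$ and $T_Z$, so
$$
(-\Delta+d^2)(\chi w)=\chi h-2\na\chi\cdot\na w-w\Delta\chi.
$$
As $\omega\ge1/4$ on the support of $\na\chi$, this gives $\|\chi w\|\le C\|\chi h\|_*+Ck^{-1}\|w\|$, and the proof is complete.
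\end{proof}

\begin{proposition}\label{pred}
There are $w\in\cH_k^\perp$ and $Z\in\cK_P$, of class $C^1$ with respect to the parameters in $\cO$, such that
\begin{equation}\label{red}
J_d'(V+w)=T_Z,\qquad\|w\|_X+|Z|_\beta\le C\tau^2.
\end{equation}
\end{proposition}

\begin{proof}
Write $J_d'(V+w)=J_d'(V)+Lw+\cA(w)$. Then $\cA(0)=0$ and, with $v=V+w$,
$$
\cA'(w)\psi=-5(v^4-V^4)\psi-(g_d'(v)+d^2)\psi+\la^2d^3\cN[v^2]\psi+2\la^2d^3\cN[v\psi]v.
$$
We claim that $\|\cA'(w)\psi\|_Y\le o(1)\|\psi\|_X$ as $n\to\infty$, uniformly for $\|w\|_X\le\tau$.

To the first three terms we apply Lemma \ref{lnorm}(4). For the first, $\|v^4-V^4\|_{3/2}\le C\tau$. For the second, we use the first bound of \eqref{gd} in $\{r\le k\}$, where $\omega\ge1$, and the second bound in $\{r>k\}$, where $v=w$. This gives, for every $\eta>0$,
$$
|g_d'(v)+d^2|\le(C\tau+\eta)\omega+C\tau^3v^4+C_\eta w^4.
$$
The third term is controlled by \eqref{N2}. In the fourth we split the last factor $v$ as $V+w$. By \eqref{N1}, \eqref{N2} and Lemma \ref{lnorm}(3)-(4), its norm in $Y$ is at most $C(\|V\|_2+\|w\|_X)\|\psi\|_X\le C\tau\|\psi\|_X$. The claim is proved.

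Let $\mathcal T:h\mapsto w$ be the operator given by Proposition \ref{plin}. By the claim and Lemma \ref{lerr}, the map $w\mapsto-\mathcal T(J_d'(V)+\cA(w))$ is a contraction of the ball $\{w\in\cH_k^\perp:\|w\|_X\le\tau\}$, and its fixed point satisfies \eqref{red}. The claim also shows that the linearization of the problem in $(w,Z)$ is invertible. The implicit function theorem, applied for fixed $n$, gives the $C^1$ dependence.
\end{proof}

\noindent
From now on $v=V+w$, with $w$ given by Proposition \ref{pred}. The reduced energy is
$$
\cE_n(P_0,\xi,t,\sigma)=J_d(V+w).
$$
Let $\partial$ denote either $\tau\partial_\tau$ or the derivative with respect to $P$ along a unit vector of $T_P\cZ$. Extend $Z$ with constant coefficients in a smooth local frame of the spaces $\cK_P$, and differentiate the identity $\langle T_Z,w\rangle=0$. We obtain
\begin{equation}\label{dw}
|\langle T_Z,\partial w\rangle|=|\langle\partial T_Z,w\rangle|\le C|Z|_\beta\|w\|.
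\end{equation}
Since $V$ and $\cH_k^\perp$ do not depend on $d$, we have $\langle T_Z,\partial_dw\rangle=0$. Therefore
\begin{equation}\label{dd}
\sigma\partial_\sigma\cE_n=d\,(\partial_dJ_d)(v)=\int_\Sigma\Big(\frac34\la^2d^3\cN[v^2]v^2-3G_d(v)+\frac12vg_d(v)\Big)\ud x.
\end{equation}

The translations of the bubble are not among our parameters. The next proposition recovers them from the symmetries of the problem and from the variable $\sigma$.

\begin{proposition}\label{pnat}
At every critical point of $\cE_n$ in $\cO$ we have $J_d'(v)=0$.
\end{proposition}

\begin{proof}
We have to show that $Z=0$. By Lemma \ref{lZ}(2) and the compactness of $\cZ$, it is enough to prove that
\begin{equation}\label{small}
\int\beta ZZ'\ud z=o(1)|Z|_\beta
\end{equation}
when $Z'$ is a unit vector of $T_P\cZ$, or $z\cdot\na P+\frac12P$, or one of the $\partial_iP$.

For fixed $n$, \eqref{param} is a change of coordinates, so $\langle T_Z,\partial V+\partial w\rangle=0$ for each derivative $\partial$ as above. The function $\widehat{\partial U}$ is the chosen vector of $T_P\cZ$, or $-(z\cdot\na P+\frac12P)$. By \eqref{H} we have $\widehat{\partial H}=O(\tau)$ in $B_1$, even for the derivative $\partial_m=\tau_n^{-1}\partial_\xi$. Together with \eqref{dw}, this proves \eqref{small} in the first two cases.

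By \eqref{red}, $v$ solves the rescaled equation with a smooth, compactly supported source term. By the Brezis-Kato theorem \cite{BK} and elliptic regularity, $v$ is bounded and tends to zero at infinity. Outside a compact set it solves $-\Delta v+c(x)v=0$ with $c(x)\ge d^2/2$. Hence $v$ decays exponentially, and $\langle x\rangle\na^iv\in L^2(\R^3)$ for $i\le2$. We may thus differentiate $J_d$ along translations, rotations and dilations of $v$.

The functional $J_d$ is invariant under translations along the $x_3$-axis and rotations about it. Moreover $J_d(\rho^{-1/2}v(\cdot/\rho))=J_{\rho d}(v)$, and $(\partial_dJ_d)(v)=0$ by \eqref{dd}. It follows that $T_Z$ annihilates the three functions
$$
\frac\tau\ell\Big(x\cdot\na v+\frac v2\Big),\qquad\frac\tau\ell\,\partial_\theta v,\qquad\tau\,\partial_{x_3}v.
$$
Under the map $\psi\mapsto\hat\psi$ they become
$$
\partial_1\hat v+\frac\tau\ell\Big(z_1\partial_1\hat v+z_3\partial_3\hat v+\frac{\hat v}2\Big),\qquad\partial_2\hat v,\qquad\partial_3\hat v.
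$$
Since $\hat v-P\to0$ in $H^1(B_1)$, we get \eqref{small} for $Z'=\partial_iP$, $i=1,2,3$.
\end{proof}

\begin{proposition}\label{pexp}
As $n\to\infty$, $\Psi_n:=\tau_n^{-3}(\cE_n-c_Q)\to\Psi$ in $C^1(\cO)$.
\end{proposition}

\begin{proof}
By Proposition \ref{pen}, it suffices to show that $\cE_n-J_d(V)=O(\tau^4)$ in $C^1(\cO)$. The proof of Proposition \ref{pred} gives $\|J_d'(V+sw)\|_*\le C\tau^2$ for $s\in[0,1]$. Hence $|\cE_n-J_d(V)|\le C\tau^4$. By \eqref{gd} and \eqref{Vint} we also have
\begin{equation}\label{gd2}
|g_d'(s)|\le C(\tau+w^4)\qquad\text{whenever }|s|\le|V|+|w|.
\end{equation}

A dotted derivative of $\cE_n-J_d(V)$ equals $\langle T_Z,\dot w\rangle+\langle J_d'(v)-J_d'(V),\dot V\rangle$. The first term is $O(\tau^4)$ by \eqref{dw} and \eqref{red}. The second equals
\begin{align*}
\langle\dot E,w\rangle&-\int_\Sigma(v^5-V^5-5V^4w)\dot V\ud x-\int_\Sigma(g_d(v)-g_d(V))\dot V\ud x\\
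&+\la^2d^3\int_\Sigma\big(\cN[v^2]w+\cN[(v+V)w]V\big)\dot V\ud x.
\end{align*}
By Lemma \ref{lerr}, \eqref{gd2} and \eqref{N1}, it is bounded by
$$
C\big(\tau^2\|w\|+\|w\|^2+\tau\|w\|_2\|\dot V\|_2+\|w\|_X\|V\|_2\|\dot V\|_2\big)\le C\tau^4.
$$

For the derivative in $\sigma$, we compare the integral in \eqref{dd} with the same integral at $V$. By \eqref{N1} and \eqref{gd2}, the difference is at most
$$
C\int_\Sigma(\tau+w^4)(|V|+|w|)|w|\ud x\le C\tau^4.
$$
This completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Th1} concluded.}
It remains to choose $\kappa$ and $\cO$ so that $\Psi_n$ has a critical point. Put $\e=\sigma t$ and $\mathbf w=(P_0,\xi,\e)\in\cZ_+\times\R\times(0,\infty)$. Then
$$
\Psi=A(\mathbf w)\,t-\alpha(P_0)t^3-\cG(P_0,\e),\qquad A(\mathbf w)=(4\pi\log2)\,\xi^2+\kappa M(P_0)^2\e^3>0.
$$
We replace $t$ by the variable $\rho$ defined by $t=\rho\,(A/(3\alpha))^{1/2}$. In the coordinates $(\mathbf w,\rho)$,
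$$
\Psi(\mathbf w,\rho)=\alpha(P_0)^{-1/2}\Big(\frac{A(\mathbf w)}3\Big)^{3/2}(3\rho-\rho^3)-\cG(P_0,\e).
$$
In particular $\partial_\rho\Psi>0$ for $\rho<1$, and $\partial_\rho\Psi<0$ for $\rho>1$.

Pick $P_1\in\cZ_+$, and let $\e_*=\max P_1^2$ and $\mathbf w_1=(P_1,0,\e_*)$. Since $\Phi\ge0$ and $\Phi(\pm1)=1$, we have $\cG(P_1,\e_*)>0$. The function $\cG$ does not depend on $\kappa$, so we can fix $\kappa>0$ so small that
$$
\Psi(\mathbf w_1,1)=:-4c_*<0.
$$
We claim that $\cW=\{\mathbf w:\Psi(\mathbf w,1)\le-c_*\}$ is compact. On the compact set $\{m=0\}\subset\cZ$, the function $\alpha$ is bounded above, $M$ is bounded away from zero, and $\cG\le C(\e^2+\e^{3-p/2})$. Hence, on $\cW$,
$$
c_*+c\,\alpha(P_0)^{-1/2}\big(|\xi|^3+\e^{9/2}\big)\le C(\e^2+\e^{3-p/2}).
$$
This inequality first bounds $\e$ away from $0$ and $\infty$. It then bounds $|\xi|$ from above and $\alpha(P_0)$ away from zero, which proves the claim.

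Choose $\delta\in(0,1)$ such that $\Psi\ge-2c_*$ on $\partial\cW\times I$, where $I=[1-\delta,1+\delta]$. Let $\cO$ correspond to a relatively compact neighborhood of $\cW\times I$. By Proposition \ref{pexp}, for large $n$ we have
\begin{gather}
\Psi_n<-3c_*\ \text{ on }\{\mathbf w_1\}\times I,\qquad\Psi_n>-3c_*\ \text{ on }\partial\cW\times I,\label{lk1}\\
\partial_\rho\Psi_n>0\ \text{ on }\cW\times\{1-\delta\},\qquad\partial_\rho\Psi_n<0\ \text{ on }\cW\times\{1+\delta\}.\label{lk2}
\end{gather}
Suppose that $\Psi_n$ has no critical point in $\cW\times I$. By \eqref{lk2} and a partition of unity, there is a smooth vector field near $\cW\times I$ along which $\Psi_n$ has derivative at most $-1$, and whose $\rho$-component is negative on $\cW\times\{1-\delta\}$ and positive on $\cW\times\{1+\delta\}$. Every trajectory starting from $\{\mathbf w_1\}\times I$ leaves $\cW\times I$ in finite time. By \eqref{lk1} it does not meet $\partial\cW\times I$, so it leaves transversally through one of the two faces $\rho=1\pm\delta$. The initial points corresponding to the two faces form disjoint open subsets of $I$. They cover $I$, and each contains an endpoint. This contradicts the connectedness of $I$.

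Thus $\cE_n$ has a critical point for every large $n$. By Proposition \ref{pnat}, the corresponding functions $u_n=d^{-1/2}v(\cdot/d)$ and $\phi_n=\la\cN[u_n^2]$ solve \eqref{sp}, and
$$
\Gamma_\la(u_n)=2k_n\big(c_Q+O(\tau_n^3)\big)\to+\infty.
$$
Since $u_n\not\equiv0$ and $u_n\circ R=-u_n$, the function $u_n$ is nonradial and changes sign. This proves (i).

Along a subsequence, the profiles $P$ converge to an element of $\cZ_+\subset H^1(\R^3)$. By Lemma \ref{lV} and \eqref{red}, $\hat v$ converges to the same limit in $H^1_{\rm loc}(\R^3)$. The change of variables $z\mapsto\tau^{-1}y(\ell e_1+\tau z)$ tends to the identity in $C^1_{\rm loc}$. Hence (ii) holds with $x_n=d\ell e_1$ and $\e_n=d\tau$. \qed

\section{Proof of Theorem \ref{Th2}}

\noindent
Let $f$ satisfy the two-sided bound in Theorem \ref{Th2} for some $\mu\ge0$, and let $(u,\phi)$ be a solution with $u\ge0$, $u\not\equiv0$. Put $W=1+\la\phi$. In this section constants depend only on $a$. The bounds on $f$ give
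$$
3G(s)-\tfrac12sg(s)\le-s^2+\tfrac32\mu(s^{2+a}+s^{4-a})\qquad\text{for }s\ge0.
$$
Hence \eqref{poh} implies
\begin{equation}\label{poh2}
\int_{\R^3}Wu^2\ud x\le2\mu\int_{\R^3}(u^{2+a}+u^{4-a})\ud x.
\end{equation}
We shall prove an inequality in the opposite direction, using only that $f(u)\ge u^5$. We begin with a local estimate.

\begin{lemma}\label{lloc}
Let $v\in H^1(B_{1/2})$ be nonnegative, with $-\Delta v+\tilde Wv=h\ge v^5$, $h\in L^1(B_{1/2})$ and $\|\tilde W\|_{L^2(B_{1/2})}\le C_0$. Set $K=\|v\|_{L^2(B_{1/2})}$. Then
$$
\int_{B_{1/8}}(v^{2+a}+v^{4-a})\ud z\le C(a,C_0)\,K^2\min\{1,K^a\}.
$$
\end{lemma}

\begin{proof}
We may assume $K>0$. Testing the equation with a cutoff function gives $\int_{B_{1/4}}h\ud z\le CK$. Therefore $v^5$ and $\Delta v$ have norm at most $CK$ in $L^1(B_{1/4})$. In $B_{1/4}$ we can then write $v$ as the sum of the Newtonian potential of a function with $L^1$ norm at most $CK$ and of a harmonic function bounded by $CK$ in $B_{1/8}$. The Newtonian potential maps $L^1$ to weak $L^3$, so
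$$
|\{v>s\}\cap B_{1/8}|\le C\min\{1,\ K^3s^{-3},\ Ks^{-5}\}\qquad\text{for }s>0.
$$
The first two bounds give $\int_{B_{1/8}}v^{2+a}\ud z\le CK^{2+a}$. The last two give
$$
\int_{B_{1/8}}v^{4-a}\ud z\le CK^3\int_0^{1/K}s^{-a}\ud s+CK\int_{1/K}^\infty s^{-2-a}\ud s\le CK^{2+a}.
$$
Since $v^{2+a}+v^{4-a}\le2(v^2+v^4)$, the case $a=0$ also gives the bound $CK^2$.
\end{proof}

\noindent
The potential $W$ has no a priori upper bound, so we apply Lemma \ref{lloc} at a scale adapted to it.

\begin{lemma}\label{lscale}
There is a $1$-Lipschitz function $r:\R^3\to(0,1]$ such that, with $r=r(x)$,
$$
W\ge r^{-2}\ \text{ in }B_r(x),\qquad\|W\|_{L^2(B_r(x))}\le Cr^{-1/2},\qquad\la^2\int_{B_r(x)}u^2\ud y\le\frac{8\pi}r.
$$
\end{lemma}

\begin{proof}
Let
$$
W_r(x)=1+\frac{\la^2}{4\pi}\int_{\R^3}\frac{u(z)^2}{r+|x-z|}\ud z.
$$
The function $r\mapsto r^2W_r(x)$ is continuous and increases strictly from $0$ to $\infty$. Define $r=r(x)\in(0,1]$ by $r^2W_r(x)=1$. The first inequality holds because $|y-z|\le r+|x-z|$ for $y\in B_r(x)$. The second follows from Minkowski's inequality and the bound
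$$
\big\||\cdot-z|^{-1}\big\|_{L^2(B_r(x))}\le\frac{Cr^{3/2}}{r+|x-z|}.
$$
The third is obtained by restricting the integral in $W_r(x)$ to $B_r(x)$.

Finally, given $x'$, let $r'=r+|x-x'|$. For every $z$,
$$
r'+|x'-z|\le r+2|x-x'|+|x-z|\le(r'/r)^2(r+|x-z|).
$$
Thus $r'^2W_{r'}(x')\ge r^2W_r(x)=1$, that is, $r(x')\le r(x)+|x-x'|$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Th2} concluded.}
Fix $x$ and let $r=r(x)$. By Lemma \ref{lscale}, we can apply Lemma \ref{lloc} to $v(z)=r^{1/2}u(x+rz)$ and $\tilde W(z)=r^2W(x+rz)$. Moreover
$$
K^2=r^{-2}\int_{B_{r/2}(x)}u^2\ud y\le\int_{B_{r/2}(x)}Wu^2\ud y,\qquad\la^2r^3K^2\le8\pi.
$$
When we scale back, $\int v^s$ is multiplied by $r^{3-s/2}$. For $s=2+a$ and $s=4-a$ this factor is at most $r^{3a/2}$. Therefore
$$
\int_{B_{r/8}(x)}(u^{2+a}+u^{4-a})\ud y\le CK^2\min\{1,(r^{3/2}K)^a\}\le\frac C{(1+\la)^a}\int_{B_{r/2}(x)}Wu^2\ud y.
$$
Since $r(\cdot)$ is $1$-Lipschitz, for every $y$ we have
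$$
c\le\int_{\{x:|x-y|<r(x)/8\}}\frac{\ud x}{r(x)^3}\le\int_{\{x:|x-y|<r(x)/2\}}\frac{\ud x}{r(x)^3}\le C.
$$
We multiply the previous inequality by $r(x)^{-3}$ and integrate in $x$. By Fubini's theorem,
$$
\int_{\R^3}(u^{2+a}+u^{4-a})\ud y\le\frac C{(1+\la)^a}\int_{\R^3}Wu^2\ud y.
$$
The last integral is finite and positive. Comparing with \eqref{poh2}, we find $\mu\ge(1+\la)^a/(2C)$. This proves the theorem with $c_a=1/(2C)$. \qed

\end{document}
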